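# Exact results for critical adsorption and the Casimir torque in wedges and at ridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a bulk critical point, an edge of opening angle $\gamma$ contributes a term $\overline\Gamma_\pm(\gamma)|t|^{\beta-2\nu}$ to the excess adsorption of a fluid, where $t=(T-T_c)/T_c\to\pm0$. The universal amplitudes $\overline\Gamma_\pm$ have so far been known only from numerical mean-field calculations. Within the same theory we prove that $\overline\Gamma_\pm(\gamma)\tan(\gamma/2)$ increases strictly on $0<\gamma<2\pi$, and we obtain its limits at $\gamma=0$, $\pi$, and $2\pi$ in closed form. The ratio $\overline\Gamma_+/\overline\Gamma_-$ tends there to $1.162\ldots$, $4\sqrt2/5$, and $3\sqrt2/4$, which disproves the conjecture that it is independent of $\gamma$. For $\gamma\to2\pi$ the amplitudes have a simple pole rather than the reported finite exponential growth. We also prove that a sawtooth wall of any depth and angle adsorbs less than a planar wall of equal area. Finally, we show that the line free energy has a $t\ln|t|$ singularity already within mean-field theory. This yields the previously undetermined amplitudes of the critical Casimir torque for all angles in terms of complete elliptic integrals.

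## I. Introduction

A wall that prefers one component of a binary liquid mixture perturbs the mixture over a distance of the order of the correlation length $\xi_\pm=\xi_0^\pm|t|^{-\nu}$. Close to $T_c$ this produces critical adsorption and, if a second wall is present, a critical Casimir force [1]. For planar walls both effects are well understood [2–4].

A wedge is the simplest nonplanar geometry. It has no length scale, so that universal quantities become functions of its opening angle [5]. Hanke *et al.* [6] found the mean-field profile in a wedge at $T_c$. Away from $T_c$ the variables do not separate. The curvature expansion of Hanke and Dietrich [7], which is designed for smooth walls, does not cover sharp edges.

Palágyi and Dietrich [8] treated the off-critical wedge numerically. They reported that $\overline\Gamma_\pm$ grows as $1/\gamma$ for small angles, is linear near $\pi$, and grows exponentially but without diverging as $\gamma\to2\pi$. For seven angles they found $\overline\Gamma_+/\overline\Gamma_-=1.137\pm0.006$, and they proposed that this ratio is constant. They also introduced the critical Casimir torque. They left its amplitudes open, expecting that Gaussian fluctuations would be needed to separate it from the background. Tröndle, Harnau, and Dietrich [9] extended the numerical work to periodic arrays of finite depth. In all cases studied, the loss of adsorption at the ridges outweighed the gain in the wedges.

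Here we address these questions analytically, with no approximation beyond mean-field theory.

First, we derive two integral identities for the excess adsorption. Together with pointwise bounds on the profile they give a monotonicity law for all angles, the exact behavior in the three limiting cases, and the sign of the effect of corrugation at any depth.

Second, we show that the line contribution to the specific heat is fixed by the profile at $T_c$. This determines the torque amplitudes.

Section II collects the definitions. Section III deals with the adsorption and Sec. IV with the torque. The results are listed in Sec. V, and the Appendix contains the convergence estimates and two integrals.

## II. Scaling properties of the line contributions

In the plane normal to the edge the fluid occupies the sector $0<\theta<\gamma$. This is a wedge for $\gamma<\pi$ and a ridge for $\pi<\gamma<2\pi$. By symmetry it suffices to consider the half sector $\mathcal S=\{0<\theta<\gamma/2\}$. We write $x'=r\cos\theta$ and $\zeta=r\sin\theta$.

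The order parameter has the scaling form $a|t|^\beta P_\pm(r/\xi_\pm,\theta;\gamma)$, and $P^{\infty/2}_\pm$ is the scaling function for a planar wall. As in Ref. [8], the line contribution to the excess adsorption is $a(\xi_0^\pm)^2|t|^{\beta-2\nu}\overline\Gamma_\pm(\gamma)$, where, with lengths in units of $\xi_\pm$,

$$\overline\Gamma_\pm(\gamma)=2\int_{\mathcal S}\left[P_\pm(r,\theta;\gamma)-P_\pm^{\infty/2}(\zeta)\right]r\,dr\,d\theta .\tag{1}$$

We split off a geometric factor and define $\Theta_\pm$ by

$$\overline\Gamma_\pm(\gamma)=\Theta_\pm(\gamma)\cot(\gamma/2).\tag{2}$$

The free energy decomposes into bulk, surface, and line terms, $F/k_BT_c=Vf_b+Sf_s+Lf_l(t,\gamma)$. The line term exerts the torque $M_l=-k_BT_cL\,\partial_\gamma f_l$. The amplitudes $a_l^\pm$ are defined by [8]

$$f_l^{\rm sing}=-\frac{a_l^\pm(\gamma)\,(\xi_0^\pm)^{2-d}}{\alpha_l(1-\alpha_l)(2-\alpha_l)}\,|t|^{2-\alpha_l},\qquad \alpha_l=\alpha+2\nu .\tag{3}$$

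In mean-field theory ($d=4$) one has $\alpha_l=1$, where Eq. (3) has a pole. The pole is absent from the second derivative,

$$\partial_t^2f_l^{\rm sing}=-\frac{a_l^\pm(\gamma)}{\alpha_l}\,(\xi_0^\pm)^{2-d}\,|t|^{-\alpha_l},\tag{4}$$

from which we shall read off $a_l^\pm$.

## III. Adsorption within mean-field theory

### A. Order parameter profiles

The Hamiltonian density is $\frac12(\nabla\phi)^2+\frac\tau2\phi^2+\frac u{24}\phi^4$, with $\tau=t/(\xi_0^+)^2$ and $\xi_0^+/\xi_0^-=\sqrt2$. The profile $m=\sqrt{u/12}\,\langle\phi\rangle$ obeys $\Delta m=\tau m+2m^3$ and diverges at the walls. Its bulk value is $m_b=0$ above $T_c$ and $m_b=\sqrt{|\tau|/2}$ below.

In this section lengths are measured in units of $\xi_\pm$, and we set $q=\xi_\pm(m-m_b)\ge0$. Then $P_\pm-P_\pm(\infty)=c_\pm q$ with $c_+=\sqrt2$ and $c_-=2$, and

$$\Delta q=h(q),\qquad h(q)=q+\lambda q^2+2q^3 .\tag{5}$$

Here $\lambda=0$ for $T>T_c$ and $\lambda=3$ for $T<T_c$. The values $0<\lambda=6m_b\xi<3$ describe a bulk field favoring the adsorbed phase. Apart from the evaluation of constants, this section applies to them as well.

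The convexity of $h$ will enter through

$$R(q_1,q_2)\equiv h(q_2)-h(q_1)-h'(q_1)(q_2-q_1)=(\lambda+4q_1+2q_2)(q_2-q_1)^2\ge0 .\tag{6}$$

The planar solution is $q_0(z)=1/y(z)$ with $y=\sinh z+\frac\lambda3(\cosh z-1)$. Thus $q_0=1/\sinh z$ above $T_c$ and $q_0=1/(e^z-1)$ below. The function $y$ is convex, vanishes at $z=0$, and satisfies $y\le y'$ and $y''\le y'$. Hence

$$\frac{q_0''}{|q_0'|}=\frac{2y'}{y}-\frac{y''}{y'}\ge\frac{y'}y\ge\frac1z .\tag{7}$$

*Comparison principle.* We recall a standard argument [10]. A function $v\ge0$ is a subsolution if $\Delta v\ge h(v)$ and a supersolution if $\Delta v\le h(v)$. Let $v$ be a subsolution in a domain $\Omega$, continuous up to the wall, and let $\tilde v$ be a supersolution that diverges at the wall.

In a disk of radius $r_0$ centered at $\mathbf x_0$, the function $b=2r_0/(r_0^2-|\mathbf x-\mathbf x_0|^2)$ satisfies $\Delta b\le2b^3$. Therefore $\tilde v+b$ is a supersolution. Since $h$ is increasing, $v-\tilde v-b$ cannot have a positive maximum, so that

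$$v(\mathbf x_0)\le\tilde v(\mathbf x_0)+2/r_0 .\tag{8}$$

Letting $r_0\to\infty$ gives $v\le\tilde v$.

If $\Omega$ lies above the graph of a Lipschitz function, continuity of $v$ at the wall is not needed: one applies the argument to $v$ shifted slightly toward the substrate and lets the shift vanish. For wedges, ridges, and sawtooth walls the profile is therefore unique and has the symmetries of the wall. All of this also holds for the critical equation $\Delta m=2m^3$.

*Bounds on the profile.* Consider

$$\rho=\frac r\omega\sin\omega\theta,\qquad\omega=\frac\pi\gamma .$$

This is half the conformal radius of the sector [11], the length that governs the critical profile in $d=2$ [6]. It satisfies $\rho\Delta\rho=|\nabla\rho|^2-1=(\omega^{-2}-1)\sin^2\omega\theta$. Consequently

$$\Delta q_0(\rho)-h(q_0(\rho))=(\omega^{-2}-1)\sin^2(\omega\theta)\left[q_0''(\rho)+q_0'(\rho)/\rho\right].$$

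By Eq. (7), $q_0(\rho)$ is a supersolution in a wedge and a subsolution at a ridge. Moreover, the half-plane $\zeta>0$ contains a wedge and is contained in the fluid region at a ridge. The comparison principle thus yields, in $\mathcal S$,

$$q_0(\zeta)\le q\le q_0(\rho)\quad(\gamma<\pi),\qquad\quad q_0(\rho)\le q\le q_0(\zeta)\quad(\gamma>\pi).\tag{9}$$

These functions also ensure existence. The supremum of all subsolutions is locally bounded by $b$, and it is a solution by Perron's method. It diverges at the wall because every wall point is the apex of a ridge contained in the substrate.

We write $w=q-q_0(\zeta)$, so that $\overline\Gamma_\pm=2c_\pm\int_{\mathcal S}w$.

*Local susceptibility.* Let $\Psi$ be the smallest positive solution of

$$-\Delta\Psi+h'(q)\Psi=1 .\tag{10}$$

It is the increasing limit of the solutions with zero boundary values on bounded subdomains. It therefore lies below every nonnegative supersolution of Eq. (10), and in particular $\Psi\le1$. For a planar wall it is the unique bounded solution of the corresponding ordinary differential equation,

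$$\psi(z)=|q_0'(z)|\int_0^z\frac{q_0(z')}{q_0'(z')^2}\,dz' .\tag{11}$$

One has $\psi\simeq z^2/4$ for $z\to0$ and $\psi(\infty)=1$.

Suppose that a translation by $\mathbf e$ maps the fluid region into itself. Then

$$q(\mathbf x+\mathbf e)\le q(\mathbf x),\qquad\Psi(\mathbf x+\mathbf e)\ge\Psi(\mathbf x).\tag{12}$$

The first inequality is the comparison principle. Since $h'$ is increasing, it makes $\Psi(\mathbf x+\mathbf e)$ a supersolution of Eq. (10), which gives the second. For the planar wall we obtain $\psi'\ge0$.

### B. Dependence of the excess adsorption on the opening angle

We now show that $\Theta_\pm$ is strictly increasing. The idea is to map all half sectors onto one quadrant. Let

$$\kappa=|\tan(\gamma/2)|,\qquad\sigma=\operatorname{sgn}(\pi-\gamma),\qquad X=\kappa x'-\sigma\zeta .$$

In the coordinates $(X,\zeta)$ the region $\mathcal S$ is the quadrant $X,\zeta>0$, with area element $dX\,d\zeta/\kappa$. With $\mathcal D=\partial_\zeta-\sigma\partial_X$ one has

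$$\Delta=\mathcal D^2+\kappa^2\partial_X^2,\qquad\Theta_\pm=2\sigma c_\pm\iint w\,dX\,d\zeta .\tag{13}$$

Translation along the wall in the direction $\sigma\mathbf e_{x'}$ maps the fluid region into itself. Equation (12) therefore gives

$$\sigma\,\partial_Xq\le0,\qquad\sigma\,\partial_X\Psi\ge0 .\tag{14}$$

Take two angles on the same side of $\pi$, with $\kappa_1>\kappa_2$. Regard their profiles $q_1,q_2$ and the susceptibility $\Psi_1$ as functions on the quadrant, and put $v=q_2-q_1=w_2-w_1$.

We multiply the equations for $q_2$ and $q_1$ by $\Psi_1$, integrate by parts, and subtract. Likewise we multiply Eq. (10) by $v$ and integrate by parts. No terms arise at $X=0$, because $q_1$, $q_2$, and $\Psi_1$ each have zero normal derivative on their own bisector. The remaining boundary terms vanish by part A of the Appendix. The two results are

$$\iint\Big\{\mathcal Dv\,\mathcal D\Psi_1+\kappa_1^2\,\partial_Xv\,\partial_X\Psi_1+(\kappa_2^2-\kappa_1^2)\,\partial_Xq_2\,\partial_X\Psi_1+[h(q_2)-h(q_1)]\Psi_1\Big\}=0,$$

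$$\iint\Big\{\mathcal Dv\,\mathcal D\Psi_1+\kappa_1^2\,\partial_Xv\,\partial_X\Psi_1+h'(q_1)\,v\,\Psi_1\Big\}=\iint v .$$

Their difference is the exact identity

$$\iint(w_2-w_1)=(\kappa_1^2-\kappa_2^2)\iint\partial_Xq_2\,\partial_X\Psi_1-\iint\Psi_1R(q_1,q_2).\tag{15}$$

By Eqs. (14) and (6) both contributions on the right are nonpositive.

The second contribution could vanish only if $q_1\equiv q_2$. Subtracting the two differential equations would then give $\partial_X^2w_1=0$, and so $w_1\equiv0$, since $w_1\to0$ for $X\to\infty$. This is impossible, because $q_0(\zeta)$ has a nonzero normal derivative on the bisector.

Thus $\iint w$ increases strictly with $\kappa$. For wedges $\sigma=1$ and $\kappa$ increases with $\gamma$, while for ridges $\sigma=-1$ and $\kappa$ decreases with $\gamma$. In both cases $\Theta_\pm$ increases. Equation (18) below shows that the two branches join continuously at $\pi$. Hence

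$$\Theta_\pm(\gamma)\ \text{ is strictly increasing on }\ 0<\gamma<2\pi .\tag{16}$$

### C. Excess adsorption in the three limiting cases

#### 1. Nearly planar wall

We apply Green's formula in $\mathcal S$ to $w$ and $\psi(\zeta)$, using $\Delta w=h(q)-h(q_0)$ and $\Delta\psi=h'(q_0)\psi-1$. On the bisector the outward derivatives are $\partial_nw=|q_0'|\cos(\gamma/2)$ and $\partial_n\psi=\psi'\cos(\gamma/2)$, and $dr=d\zeta/\sin(\gamma/2)$. This gives a second exact identity,

$$\int_{\mathcal S}w=\cot\frac\gamma2\left[s-\int_0^\infty\psi'\,w|_{\theta=\gamma/2}\,d\zeta\right]-\int_{\mathcal S}\psi R(q_0,q),\qquad s=\int_0^\infty\psi\,|q_0'|\,dz .\tag{17}$$

By part A of the Appendix the two integrals on the right of the identity are $O(|\gamma-\pi|)$ and $O((\gamma-\pi)^2)$, respectively. Therefore

$$\overline\Gamma_\pm(\gamma)=c_\pm s_\pm\,(\pi-\gamma)+O\big((\pi-\gamma)^2\big)\tag{18}$$

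on both sides of $\pi$, and $\Theta_\pm(\pi)=2c_\pm s_\pm$. The constant $s$ is the counterpart, for a sharp kink, of the first-order coefficient in the curvature expansion of Ref. [7].

To evaluate $s$ we use $|q_0'|=G(q_0)$, where $G(q)=q\,(1+\frac23\lambda q+q^2)^{1/2}$. Inserting Eq. (11) and exchanging the integrations gives $s=\int_0^\infty dq\,q\,G(q)^{-3}\int_0^qG$, that is,

$$s_+=\int_0^\infty\frac{1-(1+q^2)^{-3/2}}{3q^2}\,dq=\frac23,\qquad s_-=\int_0^\infty\frac{3+2q}{6(1+q)^3}\,dq=\frac5{12}.\tag{19}$$

#### 2. Sharp ridge

Let $\mu=\int_0^\infty zq_0(z)\,dz$, so that $\mu_+=\pi^2/4$ and $\mu_-=\pi^2/6$. For $\gamma>\pi$, Eq. (9) implies

$$\int_{\mathcal S}w\ \ge\ \mu\int_0^{\gamma/2}\left(\frac{\omega^2}{\sin^2\omega\theta}-\frac1{\sin^2\theta}\right)d\theta=\mu\cot\frac\gamma2 .$$

For an upper bound we use $w\le0$ for $\theta<\pi/2$. For $\pi/2\le\theta\le\gamma/2$ the half-plane $|\theta'-\theta|<\pi/2$ lies in the fluid, so that $q(r,\theta)\le q_0(r)$. Hence $\int_{\mathcal S}w\le\mu\int_{\pi/2}^{\gamma/2}(1-\sin^{-2}\theta)\,d\theta$. Together these bounds read

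$$0\ \le\ \overline\Gamma_\pm(\gamma)-2c_\pm\mu_\pm\cot\frac\gamma2\ \le\ c_\pm\mu_\pm(\gamma-\pi),\qquad\pi<\gamma<2\pi .\tag{20}$$

Thus $\Theta_\pm(2\pi)=2c_\pm\mu_\pm$, and $\overline\Gamma_\pm=-4c_\pm\mu_\pm/(2\pi-\gamma)+O(1)$.

#### 3. Narrow wedge

With $r=\ell/\gamma$ and $\theta=\gamma\vartheta$, Eq. (1) becomes

$$\gamma\,\overline\Gamma_\pm=2c_\pm\int_0^\infty\ell\,d\ell\int_0^{1/2}d\vartheta\;w .$$

By Eq. (9), $0\le w\le q_0(\frac\ell\pi\sin\pi\vartheta)-q_0(\ell\vartheta)$. This bound does not depend on $\gamma$, and its integral equals $2\mu$. We may therefore take the limit $\gamma\to0$ under the integral.

At fixed $\ell$ the wedge tends locally to a film of width $\ell$. By Eq. (9) and interior elliptic estimates [12], every sequence of profiles has a subsequence converging to a solution in the film that diverges at both walls. By the comparison principle this solution lies between the one-dimensional profiles of slightly wider and slightly narrower films. It thus equals the one-dimensional film profile $q_\ell(z)$. It follows that

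$$\lim_{\gamma\to0}\gamma\,\overline\Gamma_\pm=c_\pm A_\pm,\qquad A=\int_0^\infty Y(\ell)\,d\ell,\qquad Y(\ell)=2\int_0^{\ell/2}(q_\ell-q_0)\,dz ,\tag{21}$$

and $\Theta_\pm(0)=c_\pm A_\pm/2$. In part B of the Appendix we find

$$A_+=\pi^2-8\mathcal L,\qquad A_-=\frac{\pi^2}{12},\qquad\mathcal L=\sum_{j=0}^\infty(-1)^j\left[\frac1{(4j+1)^2}+\frac1{(4j+3)^2}\right]=1.06473\ldots\tag{22}$$

### D. Amplitude ratio and comparison with numerical data

The limiting values are as follows.

| $\gamma\to$ | $\Theta_+$ | $\Theta_-$ | $\overline\Gamma_+/\overline\Gamma_-$ |
|---|---|---|---|
| $0$ | $(\pi^2-8\mathcal L)/\sqrt2\simeq0.956$ | $\pi^2/12\simeq0.822$ | $6\sqrt2\,(1-8\mathcal L/\pi^2)\simeq1.162$ |
| $\pi$ | $4\sqrt2/3\simeq1.886$ | $5/3\simeq1.667$ | $4\sqrt2/5\simeq1.131$ |
| $2\pi$ | $\pi^2/\sqrt2\simeq6.979$ | $2\pi^2/3\simeq6.580$ | $3\sqrt2/4\simeq1.061$ |

*The amplitude ratio depends on the opening angle*, even if only wedges are considered. Its values at $0$ and $\pi$ differ by less than 3% and bracket the estimate $1.137$ of Ref. [8], so the dependence is easy to miss numerically.

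By Eq. (16), consecutive rows of the table bound $\Theta_\pm$ at every intermediate angle. For example, every wedge satisfies

$$\frac{\pi^2}{12}\cot\frac\gamma2<\overline\Gamma_-(\gamma)<\frac53\cot\frac\gamma2 .$$

For small angles we obtain $\overline\Gamma_+\simeq1.912/\gamma=1/[1.643\,(\gamma/\pi)]$. The fit printed in Ref. [8], $1.62/(\gamma/\pi)$, violates our upper bound. If it is read as $1/[1.62\,(\gamma/\pi)]$, it agrees with the exact result to 1.5%, which suggests a misprint.

Equation (20) excludes a finite limit at $2\pi$. The pole comes from the planar profile subtracted in Eq. (1).

### E. Periodic arrays of wedges and ridges

For a deep sawtooth with wedge angle $\gamma<\pi$, the line amplitude per period is [8]

$$\overline\Gamma^{wr}_\pm=\overline\Gamma_\pm(\gamma)+\overline\Gamma_\pm(2\pi-\gamma)=-\left[\Theta_\pm(2\pi-\gamma)-\Theta_\pm(\gamma)\right]\cot\frac\gamma2 .\tag{23}$$

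By Eq. (16) it is negative, and its magnitude grows strictly as the teeth become sharper. For $\gamma\to0$ it diverges as $-8\sqrt2\,\mathcal L/\gamma$ above $T_c$ and as $-7\pi^2/(6\gamma)$ below.

The sign persists at finite depth, where the edges interact. Let $\mathcal S'$ be the region above one facet, bounded by the vertical lines through a valley and the adjacent crest. Let $\zeta$ be the distance from the plane of that facet. With $w=q-q_0(\zeta)$, the integral $\int_{\mathcal S'}w$ measures the adsorption per facet minus that of a planar wall of equal area.

Both vertical lines are symmetry lines. In the derivation of Eq. (17) they carry the factors $\cot(\gamma/2)$ and $\cot(\pi-\gamma/2)=-\cot(\gamma/2)$. The terms containing $s$ cancel, and

$$\int_{\mathcal S'}w=-\cot\frac\gamma2\int_0^\infty\psi'(\zeta)\left[q_{\rm valley}(\zeta)-q_{\rm crest}(\zeta)\right]d\zeta-\int_{\mathcal S'}\psi R(q_0,q),\tag{24}$$

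where $q_{\rm valley}$ and $q_{\rm crest}$ are the profiles along the two lines.

The translation from the valley to the crest preserves $\zeta$. It also lifts the entire fluid region above the level of the crests, and hence into itself. Equation (12) then gives $q_{\rm valley}\ge q_{\rm crest}$. Since $\psi'\ge0$ and $w\not\equiv0$, we conclude that

$$\int_{\mathcal S'}w<0\qquad\text{for every depth and every }\gamma<\pi .\tag{25}$$

This proves the inequality observed numerically in Refs. [8,9].

## IV. Line free energy and Casimir torque

We return to unscaled lengths and denote the planar profile by $p(\zeta)$. Per unit length of the edge, $\partial_\tau F/k_BT_c=(6/u)\int m^2$. At the critical adsorption fixed point this integral diverges at the walls. The divergence is independent of $\tau$ and belongs to the background, so we work with differences between two temperatures, which need no cutoff.

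The torque refers to a rotation at fixed wall area. Accordingly we cut $\mathcal S$ perpendicularly to the wall at a large fixed distance $x'=\Lambda$. Such a cut joins onto a continuing planar wall without producing a further line term. At distance $\zeta$ from the wall the resulting region has width $\Lambda-\zeta\cot(\gamma/2)$. After the bulk and surface terms are removed one is left with

$$\frac u6\,\partial_\tau f_l=2\int_{\mathcal S}(m^2-p^2)-2\cot\frac\gamma2\int_0^\infty\zeta\,(p^2-m_b^2)\,d\zeta=\int_0^\infty\frac{dr}r\,D_\pm(r/\xi),$$

understood for temperature differences. Here

$$D_\pm(r/\xi)=2r^2\int_0^{\gamma/2}(m^2-p^2)\,d\theta-2r^2\left[p(r)^2-m_b^2\right]\cot\frac\gamma2\tag{26}$$

depends on $r$ and $\tau$ only through $r/\xi$.

Equation (A1) implies $r^2|m^2-p^2|\le Ce^{-c\zeta/\xi}$. Hence $D_\pm=O(\xi/r)$ for large $r$, and the limit $r\to0$ may be taken under the angular integral.

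That limit is set by the critical profile $m_c$. For $\tau>0$, $m$ is a subsolution and $m+\sqrt\tau$ is a supersolution of the critical equation. For $\tau<0$, $m-m_b$ is a subsolution and $m$ is a supersolution. In either case

$$|m-m_c|\le|\tau|^{1/2}.\tag{27}$$

Thus $D_+(0)=D_-(0)\equiv I(\gamma)$. The same bounds show that temperature differences of $m^2-p^2$ are $O(\min\{r^{-2},\zeta^{-1}\})$ near the edge, so they are absolutely integrable.

For two temperatures on the same side of $T_c$ we arrive at a Frullani integral,

$$\partial_\tau f_l(\tau_1)-\partial_\tau f_l(\tau_2)=\frac6u\int_0^\infty\frac{dr}r\left[D_\pm(r/\xi_1)-D_\pm(r/\xi_2)\right]=\frac6u\,I(\gamma)\ln\frac{\xi_1}{\xi_2}.$$

The unknown off-critical profile has dropped out. Since $\xi\propto|\tau|^{-1/2}$,

$$f_l=-\frac3u\,I(\gamma)\,\tau\ln|\tau| ,\tag{28}$$

up to terms that are constant or linear in $\tau$ on each side of $T_c$. The logarithm is therefore present without any fluctuations. It collects equal contributions from all length scales below $\xi$, like the corner logarithm of two-dimensional critical systems [13].

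It remains to compute $I$. The critical profile is $m_c=g(\theta)/r$, where $g''=2g^3-g$ and [6]

$$g(\theta)=\frac1{\sqrt{1-2n}}\,\operatorname{ds}\!\left(\frac\theta{\sqrt{1-2n}}\,\Big|\,n\right),\qquad\gamma=2K(n)\sqrt{1-2n}.\tag{29}$$

Here $\operatorname{ds}=\operatorname{dn}/\operatorname{sn}$, and $K$ and $E$ are the complete elliptic integrals with parameter $n=k^2$. Wedges correspond to $0<n<1/2$ and ridges to $n<0$.

We use $\operatorname{ds}^2=-n\operatorname{cn}^2-(\operatorname{cn}\operatorname{ds})'$ and $n\int_0^K\operatorname{cn}^2=E-(1-n)K$. For $\eta\to0$ these give

$$\int_\eta^{\gamma/2}g^2\,d\theta=\frac1\eta-\frac{E-(1-n)K}{\sqrt{1-2n}}+O(\eta),\qquad\int_\eta^{\gamma/2}\frac{d\theta}{\sin^2\theta}=\frac1\eta-\cot\frac\gamma2+O(\eta).$$

The cotangents cancel in Eq. (26), leaving

$$I(\gamma)=-\frac{2\,[E(n)-(1-n)K(n)]}{\sqrt{1-2n}} .\tag{30}$$

Comparing Eq. (28) with Eq. (4), we obtain the amplitudes and the singular torque for all opening angles:

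$$a_l^+(\gamma)=-2a_l^-(\gamma)=\frac3u\,I(\gamma),\qquad\frac{M_l^{\rm sing}}{k_BT_cL}=\frac3u\,I'(\gamma)\,\tau\ln|\tau| .\tag{31}$$

The factor $1/u$ is common to all mean-field free energies. At leading order in $\epsilon=4-d$ one replaces $u$ by its fixed-point value $16\pi^2\epsilon/3$. Unlike the adsorption ratio, $a_l^+/a_l^-=-2$ is independent of $\gamma$.

Differentiating Eqs. (29) and (30) gives

$$\frac{dI}{dn}=-\frac{2E-K}{(1-2n)^{3/2}},\qquad\frac{d\gamma}{dn}=-\frac{K+(1-2n)(K-E)/n}{(1-n)\sqrt{1-2n}},$$

and therefore

$$I'(\gamma)=\frac{(1-n)(2E-K)}{(1-2n)\left[K+(1-2n)(K-E)/n\right]}.\tag{32}$$

The quantities $2E-K$ and $(K-E)/n$ are the integrals of $1-2n\sin^2\varphi$ and of $\sin^2\varphi$ over $(0,\pi/2)$, with weight $(1-n\sin^2\varphi)^{-1/2}$. Both are positive for $n<1/2$, so that $I'>0$ at all angles. The singular torque thus tends to reduce $\gamma$ just above $T_c$ and to increase it just below.

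For the planar wall $I'(\pi)=2/3$. For $n\to1/2$, Legendre's relation $K(2E-K)=\pi/2$ gives $I'\simeq\pi/\gamma^2$. This is the power law found numerically in Ref. [8] for the combined singular and background torque.

## V. Summary

Within mean-field theory we have established the following results.

(1) The reduced amplitudes $\overline\Gamma_\pm(\gamma)\tan(\gamma/2)$ increase strictly on $(0,2\pi)$ [Eq. (16)]. Their limits at $0$, $\pi$, and $2\pi$ are known in closed form (Sec. III D) and provide two-sided bounds at every angle.

(2) The ratio $\overline\Gamma_+/\overline\Gamma_-$ is not constant. It tends to $1.162$, $1.131$, and $1.061$ in these three limits.

(3) The amplitudes $\overline\Gamma_\pm$ have a simple pole at $\gamma=2\pi$ [Eq. (20)].

(4) A sawtooth wall adsorbs less than a planar wall of equal area, for every depth and angle [Eq. (25)].

(5) The line free energy varies as $t\ln|t|$. The amplitudes of the critical Casimir torque are given for all angles by Eqs. (29)–(32), with $a_l^+/a_l^-=-2$.

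A closed form for $\overline\Gamma_\pm$ at intermediate angles, and the fluctuation corrections relevant for $d=3$, remain open.

## Appendix: Convergence estimates and film integrals

### A. Behavior near the walls and at infinity

Below, $C$ and $c$ are positive constants that may change from line to line. They are uniform for $\gamma$ in compact subsets of $(0,2\pi)$.

*Profile.* In $\mathcal S$ one has $c\zeta\le\rho\le C\zeta$ and $|\rho-\zeta|\le C|\gamma-\pi|\,\zeta^3/r^2$. Also $|q_0'(z)|\le Cz^{-2}e^{-z/2}$. Equation (9) then gives the first of the bounds

$$|w|\le C|\gamma-\pi|\,\zeta\,r^{-2}e^{-c\zeta},\qquad|\nabla w|\le Cr^{-2}e^{-c\zeta}.\tag{A1}$$

For the second we use the interior estimate $|\nabla w|\le C(r_0^{-1}\sup|w|+r_0\sup|\Delta w|)$ at the center of a disk of radius $r_0$ [12]. We take $r_0=c\min(\zeta,1)$ and note that $|\Delta w|\le C(1+\zeta^{-2})|w|$. Where the disk crosses the bisector, $\zeta$ is comparable to $r$, and the bound $|w|\le q+q_0\le Cr^{-1}e^{-cr}$ suffices.

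*Susceptibility.* We claim that in $\mathcal S$

$$\Psi\le C\min(\zeta^{6/5},1),\qquad|\nabla\Psi|\le C\min(\zeta^{1/5},1).\tag{A2}$$

In a wedge $q\ge q_0(\zeta)$, so that $\psi(\zeta)$ is a supersolution of Eq. (10) and $\Psi\le\psi$.

At a ridge $|\nabla\rho|^2\le4$, and hence

$$\Delta\rho^{6/5}=\tfrac65\left(\tfrac65|\nabla\rho|^2-1\right)\rho^{-4/5}\le4.56\,\rho^{-4/5}.$$

Moreover $h'(q)\ge6q_0(\rho)^2\ge5\rho^{-2}$ for $\rho$ below some $\rho_0$. A large multiple of $\rho^{6/5}$ is thus a supersolution of Eq. (10) for $\rho<\rho_0$, and it exceeds $1$ at $\rho=\rho_0$. It therefore bounds $\Psi$. In both cases the gradient bound follows from the interior estimate.

*Boundary terms.* To derive Eqs. (15) and (17), restrict the integrals to $\zeta>\eta$. Integration of $r^{-2}$ along the wall gives $O(1/\zeta)$. By Eqs. (A1) and (A2) the terms on the line $\zeta=\eta$ are therefore $O(\eta^{1/5})$. The area integrals are bounded by $C\int_0^\infty\zeta^{-4/5}e^{-c\zeta}d\zeta$. The terms at infinity vanish because of the factor $r^{-2}e^{-c\zeta}$.

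*Remainder in Eq. (18).* On the bisector $|\psi'w|\le C|\gamma-\pi|e^{-c\zeta}$. In $\mathcal S$ one has $\psi R\le C(\gamma-\pi)^2\zeta^3r^{-4}e^{-c\zeta}$. Both bounds are integrable.

*Sawtooth.* Here the constants may also depend on the depth. Let $r$ be the distance to the nearer end of the facet. Within a distance $cr$ of a point of $\mathcal S'$ with $\zeta\le1$, the fluid region coincides with the half-plane $\zeta>0$. Equation (8) uses only this disk. Applying it to $q$ and to slightly shifted planar profiles gives $|w|\le C/r$, and hence $|\nabla w|\le C/(r\zeta)$.

Since $\psi=O(\zeta^2)$, the terms on $\zeta=\eta$ in the derivation of Eq. (24) are $O(\eta|\ln\eta|)$. For large $\zeta$, $w$ decays exponentially, by comparison with a planar wall through the crests.

### B. Evaluation of $A_\pm$

We set $\xi=1$, so that $\tau=1$ above $T_c$ and $\tau=-1/2$ below. Let $U=m^2+\tau/2$, and let $U_0$ be its value at the midplane of the film. The first integral of the film equation [4] is $m'^2=U^2-U_0^2$. Hence

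$$\ell=2\int_{U>U_0}\frac{dm}{\sqrt{U^2-U_0^2}},\qquad2\int_\eta^{\ell/2}m\,dz=\operatorname{arcosh}\frac{U(\eta)}{U_0}=\ln\frac2{\eta^2U_0}+o(1).$$

Subtracting the corresponding integrals of the planar profiles gives

$$Y_+=-\ln(2U_0)-2\ln\tanh\frac\ell4,\qquad Y_-=-\left[\ln\frac{U_0}2+\frac\ell2\right]-2\ln(1-e^{-\ell/2}).\tag{A3}$$

The last terms of $Y_+$ and $Y_-$ integrate to $\pi^2$ and $2\pi^2/3$, respectively. For the first terms we integrate by parts and use

$$\int_{U_1}^\infty\ell\,\frac{dU_0}{U_0}=2\int_{U>U_1}\frac{dm}U\operatorname{arcosh}\frac U{U_1},\tag{A4}$$

which follows by exchanging the two integrations.

*Above $T_c$.* Here $U_0\to1/2$ for $\ell\to\infty$. With $U_1=1/2$ and $m=\sinh x$, Eq. (A4) gives

$$\int_0^\infty\ln(2U_0)\,d\ell=8\int_0^\infty\frac{x\cosh x}{\cosh2x}\,dx=8\mathcal L .$$

In the last step the integrand is expanded in powers of $e^{-x}$. Thus $A_+=\pi^2-8\mathcal L$.

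*Below $T_c$.* Here $U_0\to0$. We integrate up to a large width $\ell_1$ with midplane value $U_1$, and put $B=\ln(2/U_1)$.

The function $q_0(z)+q_0(\ell-z)$ is a supersolution in the film, so that $Y_-(\ell)\to0$ for $\ell\to\infty$. By Eq. (A3) this means $\ell_1=2B+o(1)$. The integral of the bracket in Eq. (A3) is therefore

$$-B\ell_1+\ell_1^2/4+Z=-B^2+Z+o(1),$$

where $Z$ denotes the expression in Eq. (A4).

We substitute $m=\frac12\coth(z/2)$. Then $U=e^{-z}/(1-e^{-z})^2$ and $dm/U=-dz$, and the upper limit is $z_1=B-\ln2+O(U_1)$. This gives

$$\frac Z2=\int_0^{z_1}\left[(B-z)-2\ln(1-e^{-z})+\ln\frac{1+\sqrt{1-U_1^2/U^2}}2\right]dz .$$

Up to $o(1)$, the first two terms give $\frac12(B^2-\ln^22)$ and $\pi^2/3$. In the third we put $x=U_1/U$, so that $dz=\tanh(z/2)\,dx/x$. By dominated convergence it tends to

$$\int_0^1\frac{dx}x\ln\frac{1+\sqrt{1-x^2}}2=-\frac12\int_0^1\frac{1-v}{v(1+v)}\ln(1+v)\,dv=\frac{\ln^22}2-\frac{\pi^2}{24},$$

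where $x=2\sqrt v/(1+v)$. Hence $Z=B^2+7\pi^2/12+o(1)$, and

$$A_-=\frac{2\pi^2}3-\frac{7\pi^2}{12}=\frac{\pi^2}{12}.$$
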